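\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\renewcommand{\Pr}{\mathbf P}
\newcommand{\F}{\mathcal F}
\newcommand{\ds}{d_\star}
\newcommand{\dl}{\,\mathrm d}
\newcommand{\ball}{\mathrm B}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Err}{Err}
\title{Nonparametric Estimation of Chaotic Differential Equations:\\ A Snake on a Strange Attractor}
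\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We estimate the right-hand side $f$ of an ordinary differential equation $\dot u=f(u)$ from $n$ noisy observations of one long solution. The known error bounds do not profit from the returns of a chaotic solution to places it has already visited, and Sch\"otz asked for the optimal rate in this situation. We determine it, up to logarithmic factors, for uniformly hyperbolic dynamics.

Let $f$ be $\beta$-smooth with $\beta\geq3$, let the solution lie in a hyperbolic set of box dimension $\ds$, and let the observation times be uniformly random with mean step $\Delta\leq c/\log n$. We construct an estimator whose $L^1$-error along the trajectory is of order $n^{-\frac{\beta}{2(\beta+1)+\ds}}$, and we prove a matching lower bound. The upper bound extends to singular-hyperbolic sets and covers the classical Lorenz attractor. The condition on the time step is sharp in order: if $\Delta\log n\to\infty$, then no estimator with values in the smoothness class has a polynomial rate.
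\end{abstract}
\textbf{Keywords:} Ordinary Differential Equations, Chaos, Lorenz Attractor, Nonparametric Regression, Minimax Optimal
\tableofcontents

\section{Introduction}
A chaotic system explores its attractor on its own. A single long record should therefore reveal the law of motion ever more precisely, even if the measurements themselves never improve. We ask how fast this happens in the model
\begin{equation}\label{eq:model}
Y_i=u(t_i)+\varepsilon_i,\quad i=1,\dots,n,\qquad \dot u(t)=f(u(t)).
\end{equation}
The function $f\colon\R^d\to\R^d$ in this ordinary differential equation (ODE) is unknown and has $\beta$ bounded derivatives. The times $t_i$ lie in $[0,T]$, the mean time step is $\Delta=T/n$, and the $\varepsilon_i$ are measurement errors of fixed size.

Most of the theory for \eqref{eq:model} is parametric; see \cite{Bru08} and the review \cite{MMP15}. Nonparametric rates for one long solution are due to Sch\"otz \cite{Sch26}, who calls this setting the \emph{Snake model}. At distance $\delta$ from the trajectory, and under geometric conditions, his estimator has an error of order
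\begin{equation}\label{eq:old}
\delta^\beta+(\Delta\log n)^{\frac{\beta}{2\beta+3}}.
\end{equation}
By the lower bounds of Sch\"otz and Siebel \cite{SS24}, this is optimal when different parts of the trajectory are far apart. But the second term does not decrease when we observe for a longer time. The last section of \cite{Sch26} asks for an optimal estimator in the complementary regime, and names chaotic systems as the case of main interest. For a trajectory that fills a cube evenly, this regime is $T\gg n^{(d-1)/(2(\beta+1)+d)}$, and the lower bound of \cite{SS24} becomes $n^{-\beta/(2(\beta+1)+d)}$.

Other nonparametric results concern the estimation of $u$ \cite{Lah24}, or many solutions with random initial values \cite{Hen25}. For chaotic maps in discrete time, Lalley \cite{Lal99} and Lalley and Nobel \cite{LN06} show that small bounded noise can be removed consistently, whereas Gaussian noise cannot. McGoff, Mukherjee, Nobel and Pillai \cite{MMNP15} prove consistency of maximum likelihood for Axiom~A attractors, without a rate.

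To improve on \eqref{eq:old}, one has to pool the visits of the solution to a small ball. The obstacle is that we do not know when these visits occur. The data in a time window of bounded length locate the state only up to an error of order $\sqrt\Delta$, which can be far larger than the ball. Regression with Gaussian errors in the covariates has logarithmic rates \cite{FT93}. We show that hyperbolic dynamics remove this obstacle, and obtain the rate
\begin{equation}\label{eq:rate}
n^{-\frac{\beta}{2(\beta+1)+\ds}},
\end{equation}
where $\ds$ is the dimension of the attractor.

\subsection{Contributions}
\textbf{The upper bound.} Let $\beta\geq3$, let the times be independent and uniform, and let $\Delta\leq c/\log n$. Theorem~\ref{thm:upper} gives the rate \eqref{eq:rate}, times $\log^2n$, for the $L^1$-error along every trajectory in a hyperbolic set. No mixing or covering condition is needed. The estimator does not know the set, the initial state, or the law of the noise. For $\Delta$ of order $1/\log n$ we thus obtain a polynomial rate, while \eqref{eq:old} does not tend to zero.

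\textbf{The Lorenz system.} Theorem~\ref{thm:upper} allows the set to contain equilibria of Lorenz type. It applies to the Lorenz equations with the classical parameters. There we also bound the error over the whole attractor, weighted by its physical measure (Corollary~\ref{cor:lorenz}).

\textbf{Optimality of the rate.} The rate \eqref{eq:rate} cannot be improved, beyond logarithms, near any basic set whose covering numbers are of order $r^{-\ds}$ (Theorem~\ref{thm:lower}). This holds for $T\geq n^{(\ds-1)/(2(\beta+1)+\ds)}\log^2n$. Up to the logarithm, this is the regime left open in \cite{Sch26}, with $\ds$ in place of $d$.

\textbf{Optimality of the time step.} If $\Delta\log n\to\infty$, then the minimax risk of smooth estimators on one fixed hyperbolic set is larger than every negative power of $n$ (Theorem~\ref{thm:step}).

\textbf{Method.} Suppose we knew $f$ up to an error $\rho$, and fitted an approximate solution $v$ to the data. Hyperbolicity forces $v$ to lie within about $\rho$ of the true trajectory, but it allows a drifting time shift $\theta$, the \emph{phase}. Over a window of length $\ell$ the phase drifts by $\rho\ell$, and the data determine it up to $\sqrt{\Delta\log n/\ell}$. Balancing the two gives $|\theta|^3\lesssim\rho\Delta\log n$. So the phase error is much larger than $\rho$, but its cube is not, and a bias correction of second order removes its effect. We carry this out for every element of a net of candidates for $f$ and let the candidates compete.

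The construction uses multiresolution constraints \cite{DK01}, minimum distance selection \cite{Yat85}, and quadratic bias correction by sample splitting \cite{BR88}. Fitting approximate orbits is common in data assimilation \cite{JS04}. Our dynamical estimate is a quantitative form of the expansiveness of singular-hyperbolic flows \cite{APPV09}. As in \cite{WW19}, it compares distances with the local speed.

\subsection{Overview}
Section~\ref{sec:prelim} fixes the assumptions and the model. Section~\ref{sec:upper} contains the estimator and the upper bound, and section~\ref{sec:lower} the two lower bounds. Section~\ref{sec:lorenz} treats the Lorenz system. Section~\ref{sec:ext} discusses equidistant times and open questions. Appendix~\ref{app:rigid} proves the dynamical estimate, and appendix~\ref{app:ineq} two auxiliary inequalities.

\section{Preliminaries}\label{sec:prelim}
\subsection{Hyperbolic and Singular-Hyperbolic Sets}
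\begin{notation}\mbox{}
\begin{enumerate}
\item We write $|\cdot|$ for the Euclidean norm and for the length of an interval, $\|\cdot\|$ for operator norms, and $\ball(z,r)$ for closed balls. The area spanned by two vectors is $|a\wedge b|$.
\item Fix an integer $\beta\geq3$ and $L\geq1$. The class $\F$ consists of all $f\in C^\beta(\R^d,\R^d)$ with $\sup_x\|D^kf(x)\|\leq L$ for $0\leq k\leq\beta$. The flow of $f$ is $U_t$.
\item Unless stated otherwise, $c,C>0$ depend only on $d,\beta,L$ and on the numbers $K,\sigma$ below. Their values may change from line to line.
\end{enumerate}
\end{notation}
As $\ddot u=Df(u)\dot u$, every solution satisfies
\begin{equation}\label{eq:speed}
|\dot u(s)-\dot u(t)|\leq(e^{L|s-t|}-1)\,|\dot u(t)|.
\end{equation}
Let $\Lambda\subseteq[0,1]^d$ be compact with $U_t\Lambda=\Lambda$ for all $t$. Let $\mathcal E$ be the set of zeros of $f$ in $\Lambda$. Fix $K\geq1$ and $\ds\in[1,d]$.
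\begin{assumption}\label{ass}\mbox{}
\begin{itemize}
\item \textsc{Splitting}: There is a $DU_t$-invariant splitting $\R^d=E^s_x\oplus E^{cu}_x$, $x\in\Lambda$. For $t\geq0$ and unit vectors $a\in E_x^s$ and $b,b'\in E^{cu}_x$,
\[
|DU_ta|\leq Ke^{-t/K}\min(1,|DU_tb|),\qquad |DU_tb\wedge DU_tb'|\geq K^{-1}e^{t/K}|b\wedge b'|.
\]
The projections $\Pi_x$ onto $E^s_x$ along $E_x^{cu}$ satisfy $\|\Pi_x\|\leq K$ and $\|\Pi_x-\Pi_y\|\leq K|x-y|^{1/K}$.
\item \textsc{Equilibria}: On $\Lambda$ we have $|f(x)|\geq K^{-1}\min(1,\dist(x,\mathcal E))$, where $\dist(x,\emptyset)=\infty$. If $\mathcal E\neq\emptyset$, then $\dim E^{cu}=2$, and for each $z\in\mathcal E$ the restriction of $Df(z)$ to $E^{cu}_z$ has an eigenvalue $\lambda_-\leq-1/K$.
\item \textsc{Dimension}: For $0<r\leq1$, the number $N(r)$ of closed cubes of the grid $r\Z^d$ that meet $\Lambda$ is at most $Kr^{-\ds}$.
\end{itemize}
\end{assumption}
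\begin{remark}\mbox{}
\begin{enumerate}
\item Every uniformly hyperbolic set without equilibria satisfies the first two conditions for some $K$, with $E^{cu}=\R f\oplus E^u$. This includes Anosov flows, horseshoes and Axiom~A attractors \cite{FH19}. The conditions also hold for the three-dimensional singular-hyperbolic attractors of \cite{MPP04}. H\"older continuity of a dominated splitting is automatic for $C^2$ flows \cite{CP15}.
\item We always have $f(x)\in E^{cu}_x$, because $\Pi_xf(x)=DU_t\,(\Pi f)(U_{-t}x)\to0$ as $t\to\infty$.
\item \textsc{Dimension} holds for some $K$ if $\ds=d$, or if $\ds$ exceeds the upper box dimension of $\Lambda$.
\end{enumerate}
\end{remark}

\subsection{Formal Description of the Model}\label{ssec:model}
Let $f\in\F$ and $\Lambda$ satisfy Assumption~\ref{ass}. Let $x\in\Lambda\setminus\mathcal E$ and $u(t)=U_t(x)$ for $t\in\R$. Let $n$ be a multiple of $4$, let $T\geq4\log^2n$, and set $\Delta=T/n$. The times $t_1,\dots,t_n$ are independent and uniform on $[0,T]$. The errors are independent of each other and of the times, and satisfy
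\[
\E\exp(a\cdot\varepsilon_i)\leq\exp(\sigma^2|a|^2/2)\qquad\text{for all }a\in\R^d.
\]
By \emph{Gaussian noise} we mean $\varepsilon_i\sim\mathcal N(0,\sigma^2\mathrm{Id})$ with $\sigma>0$. We observe the pairs $(t_i,Y_i)$ of \eqref{eq:model}. The objects $f$, $\Lambda$ and $x$ are unknown.

We trim the two ends of the record and define
\[
I=[\log^2n,\,T-\log^2n],\qquad \av{\psi}=\frac1T\int_I\psi(t)\dl t,\qquad \Err(\hat f)=\av{|\hat f(u)-f(u)|}.
\]
Close approaches to equilibria enter through
\[
J=\frac1T\int_0^T|\dot u(t)|^{-2}\dl t.
\]
Always $J\geq L^{-2}$. If $\mathcal E=\emptyset$, then $J\leq K^2$.

\section{The Upper Bound and Estimation of the Phase}\label{sec:upper}
\subsection{Estimator}\label{ssec:esti}
Set $h=n^{-1/(2(\beta+1)+\ds)}$ and $b=(\Delta\log n)^{1/3}$. Split the indices into four fixed sets $\mathcal I_1,\dots,\mathcal I_4$ of equal size. Given a weight $a\colon[0,T]\to\R^d$, we say that a curve $v$ \emph{fits sample $k$ with weight $a$} if, for every interval $B$,
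\begin{equation}\label{eq:fit}
\Big|\sum_{i\in\mathcal I_k,\,t_i\in B}a(t_i)\cdot(Y_i-v(t_i))\Big|\leq3\sigma\Big(\log n\sum_{i\in\mathcal I_k,\,t_i\in B}|a(t_i)|^2\Big)^{1/2}.
\end{equation}
It \emph{fits sample $k$} if this holds for each of the $d$ constant weights given by the coordinate vectors.

\textbf{Step 1: direction of motion.} Choose a curve $\bar u$ that fits sample~1 and whose derivative is bounded by $L$ and $L^2$-Lipschitz. Set $p(t)=\dot{\bar u}(t)$ if $|\dot{\bar u}(t)|\geq b^{1/4}$, and $p(t)=0$ otherwise.

\textbf{Step 2: candidates and pilots.} Consider all unions $S$ of at most $Kh^{-\ds}$ closed cubes of $h\Z^d$ that meet $[0,1]^d$. For each $S$, fix a smallest $h^\beta$-net of $\F$ for the sup-norm on $S$, consisting of elements of $\F$. Enumerate the pairs of a set and an element of its net as $(S_j,g_j)$, $j=1,\dots,M$. Rounding Taylor coefficients on subcubes of side $ch$ shows that
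\begin{equation}\label{eq:entropy}
\log M\leq Ch^{-\ds}\log n.
\end{equation}
For each $j$, choose a Lipschitz curve $v_j\colon[0,T]\to S_j$, the \emph{pilot}, such that
\[
|\dot v_j-g_j(v_j)|\leq h^\beta\quad\text{almost everywhere}
\]
and such that $v_j$ fits sample~2, and also fits it with weight $p$. Discard $j$ if no such curve exists.

\textbf{Step 3: selection.} Fix a smooth kernel $\psi$ supported in $[-1,1]$, with integral one and vanishing moments of orders $1,\dots,\beta$. For $k=3,4$, set
\[
\hat u_k(t)=\frac{4\Delta}h\sum_{i\in\mathcal I_k}\psi\Big(\frac{t-t_i}h\Big)Y_i.
\]
For curves $y,y'$, define
\[
P_j(y,y')=g_j(v_j)+Dg_j(v_j)[y-v_j]+\tfrac12D^2g_j(v_j)[y-v_j,\,y'-v_j].
\]
Let $w_{jk}(t)$ be the unit vector in the direction of $(g_k-g_j)(v_k(t))$, or zero if that vector vanishes. Set
\begin{align*}
\hat Q_{jk}&=\av{|v_k-v_j|\,(v_k-v_j)\cdot\big(\hat u_3-\tfrac12(v_j+v_k)\big)},\\
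\hat R_{jk}&=\av{w_{jk}\cdot\big(\dot{\hat u}_3-P_j(\hat u_3,\hat u_4)\big)}.
\end{align*}
The first statistic is large if pilot $k$ is closer to $u$ than pilot $j$. The second is large if candidate $k$ exhibits a defect in the equation $\dot u=g_j(u)$. Let $\hat\jmath$ minimize $\max_k\max(\hat Q_{jk},\hat R_{jk})$, and set $\hat f=g_{\hat\jmath}$.

If Step~1 fails or all candidates are discarded, set $\hat f=0$. The curves are chosen from compact sets defined by closed conditions, so the choices can be made measurable.

\subsection{Result}
\begin{theorem}\label{thm:upper}
In the model of section~\ref{ssec:model}, there are $c,C>0$ with the following property. If $n\geq C$ and $\Delta\leq c/\log n$, then the estimator of section~\ref{ssec:esti} takes values in $\F$ and satisfies
\[
\E\,\Err(\hat f)\leq C\,J\,n^{-\frac{\beta}{2(\beta+1)+\ds}}\log^2n.
\]
\end{theorem}

\subsection{Proof}
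Throughout the proof, $n$ is large and $b$ is small. All we use about the dynamics is contained in the next proposition, which is proved in appendix~\ref{app:rigid}. It concerns only the true $f$; the candidates need not be hyperbolic.

\begin{proposition}[Approximate solutions]\label{prp:rigid}
Assume \textsc{Splitting} and \textsc{Equilibria}. There are $\delta,\rho_0,c,C>0$ with the following property. Let $0<\rho\leq\rho_0$ and let $v\colon[0,T]\to\R^d$ be Lipschitz, with $|v-u|\leq\delta$ and $|\dot v-f(v)|\leq\rho$ almost everywhere. Set $\ell=C\log(1/\rho)$ and
\[
Z=\{t\in[0,T]:|\dot u(t)|^2\leq\rho\},\qquad G_k=\{t\in[0,T]:\dist(t,Z\cup\{0,T\})\geq k\ell\}.
\]
\begin{enumerate}
\item Every interval of length $\ell$ in $G_1$ contains a time at which $|\dot u|\geq c$.
\item There is $\theta\colon G_2\to\R$, Lipschitz on each component, such that
\[
|\theta|\leq\frac1{10L},\qquad |v(t)-u(t+\theta(t))|\leq\frac{C\rho}{|\dot u(t)|},\qquad|\dot\theta(t)|\leq\frac{C\rho}{|\dot u(t)|^2}.
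\]
\end{enumerate}
\end{proposition}

Fix an index $\star$ with $\Lambda\subseteq S_\star$ and $|g_\star-f|\leq h^\beta$ on $S_\star$.

\begin{lemma}[The good pilot]\label{lmm:pilot}
With probability at least $1-C/n$, the index $\star$ is not discarded, and on $I$ we can write $v_\star(t)=u(t+\theta(t))+\nu(t)$ with $|\theta|\leq1$ and
\[
\av{|\theta|^3+|\nu|}\leq CJh^\beta\log^2n.
\]
\end{lemma}
\begin{proof}
\textbf{A good event.} For $v=u$ and given times and weight, each inequality \eqref{eq:fit} fails with probability at most $2n^{-9/2}$. Intervals determine at most $n^2$ index sets, and $p$ is independent of sample~2. So we may assume that $u$ satisfies all constraints of Step~1, and those of Step~2 for $j=\star$. In particular, $\bar u$ and $v=v_\star$ exist.

As $b/\Delta=b^{-2}\log n$, Chernoff's inequality on a grid of mesh about $b/3$ lets us also assume the following: every interval $B\subseteq[0,T]$ with $|B|\geq b$ contains between $c|B|/\Delta$ and $C|B|/\Delta$ times from each sample. The excluded events have probability at most $C/n$.

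\textbf{Coarse bounds.} Subtract \eqref{eq:fit} for $u$ and for $v$ on intervals of length $b$. Both curves are Lipschitz, so
\[
|v-u|\leq Cb+C\sqrt{\Delta\log n/b}\leq Cb.
\]
Likewise $|\bar u-u|\leq Cb$, and the bound on second derivatives gives $|\dot{\bar u}-\dot u|\leq C\sqrt b$. Hence $|p-\dot u|\leq|p|/10$ wherever $p\neq0$. With \eqref{eq:speed}, we obtain
\begin{equation}\label{eq:positive}
|p(t)|\leq2|\dot u(t)|,\qquad\dot u(s)\cdot p(t)\geq\tfrac12|p(t)|^2\quad\text{if }|s-t|\leq1/(10L).
\end{equation}

\textbf{Transversal error.} Apply Proposition~\ref{prp:rigid} with $\rho=2h^\beta$, so that $\ell\leq C\log n$. Use its function $\theta$ on $G=G_2\cap I$, and set $\theta=0$ on $I\setminus G$. This defines $\nu$.

Partition $[0,T]$ into intervals of length between $1$ and $2$, and let $m$ of them meet $Z$. By \eqref{eq:speed}, $|\dot u|^{-2}\geq c/\rho$ on each of these, so $m\leq C\rho JT$. Thus $I\setminus G$ has measure at most $C\ell m$, and $G$ has at most $m+1$ components. It follows that
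\[
\av{|\nu|}\leq C\rho J\log n,\qquad\int_G|\dot\theta|\leq C\rho JT.
\]

\textbf{Phase error.} Let $\rho^{1/3}\leq\eta\leq1$, and let $B\subseteq G$ be an interval on which $\theta>\eta$. We claim that
\begin{equation}\label{eq:length}
|B|\leq C\ell\,(1+\eta^{-2}\Delta\log n).
\end{equation}
We may assume $|B|\geq\ell$. Let $n_B$ be the number of times of sample~2 in $B$, and let $V$ be the sum of $|p(t_i)|^2$ over these times. By Proposition~\ref{prp:rigid}(i) and \eqref{eq:speed}, $B$ contains at least $c|B|/\ell$ disjoint unit intervals on which $|p|\geq c$. Hence
\[
V\geq c|B|/(\ell\Delta),\qquad n_B\leq C\ell V.
\]
By \eqref{eq:positive} and Proposition~\ref{prp:rigid}(ii), $p\cdot(v-u)\geq\frac12\eta|p|^2-C\rho$ on $B$. Both curves satisfy \eqref{eq:fit} with weight $p$, so
\[
\tfrac12\eta V\leq6\sigma\sqrt{V\log n}+C\rho\ell V.
\]
As $\rho\ell=o(\eta)$, we get $V\leq C\eta^{-2}\log n$, which proves \eqref{eq:length}.

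Now count the components of $\{t\in G:\theta(t)>\eta\}$ on which $\theta$ reaches $2\eta$. On such a component, either $\theta$ has variation at least $\eta$, or the component is a whole component of $G$. There are at most $C\rho JT/\eta$ of the first kind. If $m\geq1$, there are at most $2m$ of the second kind. If $m=0$, there are none, because $B=I$ contradicts \eqref{eq:length}: indeed $\eta^2\geq n^{-1/3}$ and $T\geq4\log^2n$, so the right-hand side is $o(T)$.

The same argument applies to $-\theta$. Therefore $\{|\theta|\geq2\eta\}$ has measure at most $C\rho JT\eta^{-3}\log n$. Summing over the $O(\log n)$ dyadic values of $\eta$ gives $\av{|\theta|^3}\leq C\rho J\log^2n$.
\end{proof}

Let $Q_{jk}$ and $R_{jk}$ be the statistics of Step~3 with $u$ in place of $\hat u_3$ and $\hat u_4$.

\begin{lemma}\label{lmm:dev}
With probability at least $1-C/n$, for all retained $j,k$,
\[
|\hat Q_{jk}-Q_{jk}|+|\hat R_{jk}-R_{jk}|\leq Ch^\beta\sqrt{\log n}.
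\]
\end{lemma}
\begin{proof}
Condition on samples~1 and~2. On $I$, the common mean $u_h$ of $\hat u_3$ and $\hat u_4$ is the convolution of $u$ with $h^{-1}\psi(\cdot/h)$. As $u$ has $\beta+1$ bounded derivatives, $|u_h-u|+|\dot u_h-\dot u|\leq Ch^\beta$. So it suffices to compare with the statistics evaluated at $u_h$.

For a fixed bounded function $W$,
\[
\av{W\cdot\hat u_3}=\frac4n\sum_{i\in\mathcal I_3}Y_i\cdot\int_IW(t)\,\frac1h\psi\Big(\frac{t-t_i}h\Big)\dl t.
\]
The summands are independent. Hence $\av{W\cdot(\hat u_3-u_h)}$ is sub-Gaussian with scale $C\sup|W|/\sqrt n$. The same holds for $\hat u_4$, and for $\dot{\hat u}_3$ with an additional factor $1/h$. This covers all linear terms.

For the quadratic term, let $A=w_{jk}\cdot D^2g_j(v_j)$ and write
\[
A[\hat u_3-v_j,\hat u_4-v_j]-A[u_h-v_j,u_h-v_j]=A[\hat u_3-u_h,\hat u_4-v_j]+A[u_h-v_j,\hat u_4-u_h].
\]
As $1/\Delta=b^{-3}\log n$, Chernoff's inequality shows that, with probability $1-C/n$, the sum of $|Y_i|$ over the times of sample~4 in any unit interval is at most $C/\Delta$. Then $\sup|\hat u_4|\leq C/h$. Given sample~4, the first term on the right is therefore linear with a weight bounded by $C/h$. The second is linear with a bounded weight.

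A union bound over $j,k$ and \eqref{eq:entropy} bound all deviations by $Ch^{-1}\sqrt{h^{-\ds}\log n/n}=Ch^\beta\sqrt{\log n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The loss is bounded, so we may work on the events of the two lemmas. Set $\zeta=Jh^\beta\log^2n$ and $e=v_\star-u$. As $\nu$ is bounded, Lemma~\ref{lmm:pilot} gives $\av{|e|^3}\leq C\zeta$. By Taylor's theorem,
\begin{equation}\label{eq:taylor}
|P_j(u,u)-g_j(u)|\leq L|u-v_j|^3.
\end{equation}
Hence $R_{\star k}\leq C\zeta$ for all $k$. Moreover,
\begin{equation}\label{eq:Q}
Q_{k\star}=-Q_{\star k}\geq\av{\tfrac12|v_k-v_\star|^3-|v_k-v_\star|^2|e|}\geq\tfrac14\av{|v_k-v_\star|^3}-C\zeta.
\end{equation}
So the criterion of Step~3 is at most $C\zeta$ at $j=\star$. By minimality and Lemma~\ref{lmm:dev}, both $Q_{\hat\jmath\star}$ and $R_{\hat\jmath\star}$ are at most $C\zeta$.

The first of these bounds and \eqref{eq:Q} give $\av{|v_{\hat\jmath}-u|^3}\leq C\zeta$. Set $r(t)=(f-\hat f)(u(t))$. The second bound and \eqref{eq:taylor} then give
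\[
\av{w_{\hat\jmath\star}\cdot r}\leq C\zeta.
\]
The vector $w_{\hat\jmath\star}$ is the direction of $\tilde r=(g_\star-\hat f)(v_\star)$. Thus $w_{\hat\jmath\star}\cdot r\geq|r|-2|\tilde r-r|$. As $v_\star$ lies in $S_\star$, we also have
\[
|\tilde r(t)-r(t+\theta(t))|\leq h^\beta+2L|\nu(t)|.
\]
The third derivative of $r$ is bounded by $C$. So Lemma~\ref{lmm:shift} yields $\av{|\tilde r-r|}\leq\frac14\av{|r|}+C\zeta$. Altogether, $\av{|r|}\leq\frac12\av{|r|}+C\zeta$.
\end{proof}

\section{Lower Bounds and Changes of Time}\label{sec:lower}
Both lower bounds use alternatives that keep the trajectories and alter the speed. Let $2f\in\F$, and let $(f,\Lambda)$ satisfy Assumption~\ref{ass}. Let $\mathcal T$ be the set of $\tau\colon\R^d\to\R$ whose derivatives of orders $0,\dots,\beta+1$ are continuous and bounded by a small constant. For $\tau\in\mathcal T$, define
\[
f_\tau=\frac{f}{1+f\cdot\nabla\tau},\qquad\Phi_\tau(x)=U_{\tau(x)}(x).
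\]
If the constant is small enough, then $f_\tau\in\F$ and $|f\cdot\nabla\tau|\leq1/2$. Also, $\Phi_\tau$ is a diffeomorphism with $\|D\Phi_\tau-\mathrm{Id}\|\leq1/2$ and bounded second derivative, and it maps every orbit onto itself. Differentiation gives $D\Phi_\tau f_\tau=f\circ\Phi_\tau$. So the two flows are conjugate, and $(f_\tau,\Lambda)$ satisfies Assumption~\ref{ass} with a constant that is uniform in $\tau$.

Under the alternative $\tau$, we observe the solution $u_\tau=\Phi_\tau^{-1}\circ u$. It satisfies
\begin{equation}\label{eq:timechange}
u_\tau\big(s+\tau(u(s))\big)=u(s).
\end{equation}
We write $\E_\tau$ for the corresponding expectation, and compute $\Err$ with $f_\tau$ and $u_\tau$.

\subsection{Rate}
\subsubsection{Result}
A \emph{basic set} is a locally maximal, transitive, uniformly hyperbolic set without equilibria.
\begin{theorem}\label{thm:lower}
Assume Gaussian noise. Let $2f\in\F$, and let $\Lambda$ be a basic set of $f$ with $N(r)\asymp r^{-\ds}$. There is $c>0$, depending also on $f$ and $\Lambda$, with the following property. If $n$ is large and $T\geq n^{(\ds-1)/(2(\beta+1)+\ds)}\log^2n$, then for some $x\in\Lambda$,
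\[
\inf_{\hat f}\sup_{\tau\in\mathcal T}\E_\tau\Err(\hat f)\geq\frac c{\log n}\,n^{-\frac{\beta}{2(\beta+1)+\ds}}.
\]
\end{theorem}
The condition on $N(r)$ holds, for example, for Anosov flows on submanifolds and for suspensions of affine horseshoes. Theorem~\ref{thm:upper} applies uniformly to the alternatives, so the two bounds differ by a factor of order $\log^3n$.

\subsubsection{Proof}
\begin{lemma}\label{lmm:assouad}
Assume Gaussian noise. Let $x\in\Lambda$ be fixed, or random and independent of the times and the noise. Let $\mu$ be a finite measure, $H\geq1$, and
\[
A=\big\{z\in\Lambda:\ |f(z)|\geq1/H,\ \ nh^{2\beta+2}\,\Pr\big(u(t_1)\in\ball(z,h)\big)\leq H\big\}.
\]
There is $c_H>0$ such that, for every $h\leq c_H$,
\[
\inf_{\hat f}\sup_{\tau\in\mathcal T}\E_\tau\int|\hat f-f_\tau|\dl\mu\geq c_Hh^\beta\mu(A).
\]
\end{lemma}
\begin{proof}
A maximal $h/8$-separated subset of $A$ splits into a bounded number of $2h$-separated sets. One of them, $\{z_j\}$, satisfies $\sum_j\mu(\ball(z_j,h/8))\geq c\mu(A)$. Let $\chi$ be smooth, equal to one on $\ball(0,1/8)$, and supported in $\ball(0,1/4)$. For $\omega_j\in\{0,1\}$, the function
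\[
\tau(y)=ch^\beta\sum_j\omega_j\,f(z_j)\cdot(y-z_j)\,\chi\Big(\frac{y-z_j}h\Big)
\]
lies in $\mathcal T$. On $\ball(z_j,h/8)$, the field $f_\tau$ depends only on $\omega_j$, and its two values differ by at least $c_Hh^\beta$. Changing $\omega_j$ changes $\Phi_\tau^{-1}$ only on $\ball(z_j,h)$, and by at most $Ch^{\beta+1}$. The Kullback--Leibler divergence between the two laws of the data is therefore at most $CH$, even if $x$ is revealed. Assouad's lemma \cite[chapter~2]{Tsy09}, with weights $\mu(\ball(z_j,h/8))$, gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $h=n^{-1/(2(\beta+1)+\ds)}$ and $r=h/3$. Choose points $y_1,\dots,y_m\in\Lambda$ for as long as possible, each at distance more than $r$ from the arcs $U_{[-1,1]}(y_j)$ of its predecessors. The arcs are then $r$-dense in $\Lambda$. By Gr\"onwall's inequality, the half arcs $U_{[0,1]}(y_j)$ are $cr$-separated from each other. Each has diameter at least $c$. Hence $m\leq CrN(r)\leq Ch^{1-\ds}$.

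Basic sets have the following specification property \cite{Bow72,FH19}. For each $\delta>0$, every finite list of orbit segments in $\Lambda$ is followed within distance $\delta$ by a single solution in $\Lambda$, with gaps bounded in terms of $\delta$. Apply this with the $\delta$ of Proposition~\ref{prp:rigid} to the segments of length $C\log n$ centered at $y_1,\dots,y_m$, repeated cyclically. Call the resulting solution $u$.

Proposition~\ref{prp:rigid} with $\rho=h^2$ shows that in each cycle $u$ passes within $2r$ of every point of $\Lambda$. A cycle lasts at most $Cm\log n=o(T)$. Let $\mu(B)$ be the time that $u$ spends in $B$ during $[T/3,2T/3]$, divided by $T$. Then
\[
\mu(\ball(z,h))\geq\frac{cr}{m\log n}\geq\frac{ch^{\ds}}{\log n}\qquad\text{for all }z\in\Lambda.
\]
There are $ch^{-\ds}$ disjoint balls $\ball(z,2h)$ with $z\in\Lambda$. At least half of them contain $u(t_1)$ with probability at most $Ch^{\ds}$. For these, $\Lambda\cap\ball(z,h)\subseteq A$ if $H$ is a large constant. So $\mu(A)\geq c/\log n$.

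Finally, \eqref{eq:timechange} gives $\Err(\hat f)\geq\frac12\int|\hat f-f_\tau|\dl\mu$. Apply Lemma~\ref{lmm:assouad}.
\end{proof}

\subsection{Time Step}
\subsubsection{Result}
\begin{theorem}\label{thm:step}
Assume Gaussian noise and let $d=4$. There are $L$, $K$ and a set $\Lambda$ such that, for every $a>0$, there is $C_a$ with the following property. Let $C_a/\log n\leq\Delta\leq1$ and let $n$ be large. For every estimator $\hat f$ with values in $\F$, there are $f\in\F$ satisfying Assumption~\ref{ass} on $\Lambda$, with $\mathcal E=\emptyset$, and $x\in\Lambda$ such that
\[
\E\,\Err(\hat f)\geq n^{-a}.
\]
\end{theorem}
As in \cite{Lal99,LN06}, the noise occasionally hides a homoclinic excursion. In a flow, each hidden excursion leaves behind an unknown time shift. We show that these shifts conceal fine oscillations of the speed.

\subsubsection{Proof}
We may assume $a\leq1$. Set $h=1/\lceil n^{a/(2\beta)}\rceil$, and fix an integer $m$ with $h^{(m-1)/2}\leq n^{-4}$. Apart from those in the construction of the flows, constants may now depend on $a$.

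\textbf{The flows.} Take a smooth system $\dot\varphi=1$, $\dot y=X(\varphi,y)$ on $(\R/\Z)\times\R^2$ with $X(\varphi,0)=0$, whose period map has a Smale horseshoe with symbols $-1,0,1$. Let $y=0$ be the orbit with all symbols zero. Embed $\R/\Z$ as a radially attracting circle in $\R^2$, rescale, and cut off. This gives a smooth field $f_0$ on $\R^4$ with a hyperbolic set $\Lambda$.

Let $\varsigma$ be a smooth function that equals the current symbol near $\Lambda\cap\{1/4\leq\varphi\leq3/4\}$. Let $\chi(\varphi)$ be smooth, supported in $(1/4,3/4)$, with integral one. Set $f=f_0/(1+h\chi\varsigma)$. For this field, a revolution with symbol $k$ takes time $1+hk$. As $f\to f_0$ smoothly, $\Lambda$ is hyperbolic for $f$ with uniform constants.

Near $\Lambda$, define $\Theta=\sin(2\pi\varphi/h+2\pi\varsigma\int_0^\varphi\chi)$ for $\varphi\in[1/4,3/4]$, and $\Theta=\sin(2\pi\varphi/h)$ otherwise. This function is smooth, and we extend it by a fixed cutoff. If a solution $u$ in $\Lambda$ starts at $\varphi=\theta_1\in[-1/4,1/4]$, then
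\[
\Theta(u(s))=\sin(2\pi(s+\theta_1)/h).
\]
The two hypotheses are $f_\pm=f_{\tau_\pm}$ with $\tau_\pm=\pm ch^{\beta+1}\Theta\in\mathcal T$. We take $\theta_1\in h\Z$ under $f_+$, and $\theta_1\in h(\Z+\frac12)$ under $f_-$. In both cases $\tau_\pm(u(s))=ch^{\beta+1}\sin(2\pi s/h)$. By \eqref{eq:timechange}, the data are
\[
Y_i=u(s_i)+\varepsilon_i,
\]
where $s_i$ is the same function of $t_i$ under both hypotheses. So the hypotheses differ only in the lattice that contains $\theta_1$.

For any $\gamma>0$, a binomial tail bound shows the following if $C_a$ is large enough: with probability $1-o(1)$, every unit interval contains at most $\gamma\log n$ of the $s_i$. We condition on such times and choose $\gamma$ below.

\textbf{The prior.} Divide time into blocks of length $2\ell$, where $\ell=\lceil C\log n\rceil$, with centers $c_j=(2j-1)\ell$. At the start of block $j$ we have $\varphi=s+\theta_j$ modulo one, with $|\theta_j|\leq1/4$. Starting at time $c_j-\theta_j$, the next $|k_j|$ symbols equal the sign of $k_j$. All other symbols are zero. Thus $\theta_{j+1}=\theta_j-hk_j$.

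Let $|k_j|$ be $\mathrm{Bin}(m,\frac12)$. Independently, let its sign be positive with probability $\alpha(\theta_j)$. Here $\alpha\colon\R/\Z\to[0,1]$ is smooth, equals one on $[1/8,1/4]$, and vanishes on $[-1/4,-1/8]$. This keeps $|\theta_j|\leq1/4$. Draw $\theta_1$ from its lattice with weights proportional to a fixed smooth density $\varpi$ supported in $[-1/4,1/4]$. The symbols and $\theta_1$ determine a point of $\Lambda$.

Let $\Gamma_k$ be the solution whose only nonzero symbols are the $|k|$ symbols of the sign of $k$ starting at time zero. On block $j$, we have $|u(s)-\Gamma_{k_j}(s-c_j+\theta_j)|\leq n^{-2}$. Replacing $u$ by this approximation changes the law of the data by $o(1)$ in total variation.

The data of block $j$ are then generated in three steps.
\begin{enumerate}
\item The circle coordinates before time $c_j-1$. Their law depends only on $\theta_j$.
\item The circle coordinates during $[c_j-1,c_j+m+2]$, and all $y$-coordinates of the block. Their law $N_{k,\theta}$ depends on $(k,\theta)=(k_j,\theta_j)$.
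\item The remaining circle coordinates. Their law depends only on $\theta_{j+1}$.
\end{enumerate}
We extend $N_{k,\theta}$ to $\theta\in\R/\Z$ by composing with a smooth periodic function that is the identity on $[-1/4,1/4]$.

\textbf{Erasures.} The $y$-coordinate of $\Gamma_k$ and its derivative decay exponentially in both time directions. After subtracting a constant vector and dividing by $\sigma$, the mean $M_{k,\theta}$ of $N_{k,\theta}$ therefore satisfies
\[
|M_{k,\theta}|^2+|\partial_\theta M_{k,\theta}|^2\leq C\gamma\log n.
\]
Let $\xi$ be a standard Gaussian vector. Bounding a supremum by the integral of a derivative gives $\E\sup_{k,\theta}|M_{k,\theta}\cdot\xi|\leq C\sqrt{\gamma\log n}$. By Jensen's inequality,
\[
\E\inf_{k,\theta}\exp\big(M_{k,\theta}\cdot\xi-\tfrac12|M_{k,\theta}|^2\big)\geq cn^{-C\gamma}\geq h^{1/8}
\]
if $\gamma$ is small. Hence
\[
N_{k,\theta}=h^{1/8}N^\circ+(1-h^{1/8})N'_{k,\theta}
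\]
with probability measures $N^\circ$ and $N'_{k,\theta}$, where $N^\circ$ does not depend on $(k,\theta)$.

Choose the component by an independent coin in each block, and call the block \emph{erased} if $N^\circ$ is used. Let $B=\lfloor h^{-1/4}\rfloor$. With probability $1-o(1)$, every run of $B$ blocks contains an erased one. We condition on such a pattern of erasures.

\textbf{A frequency barrier.} Let $\mathcal L(\theta)$ be the law of all data from a given step on, when the current phase is $\theta$. We use the norm $\sup_\theta\|\cdot\|_{\mathrm{TV}}$. Going back one step applies an operator
\[
\mathcal L\mapsto\sum_kW_k(\theta)\otimes\mathcal L(\theta-hk),
\]
where the $W_k(\theta)$ are positive measures of total mass one. This operator has norm one.

Each block has $O(\log^2n)$ observations. So every fixed $\theta$-derivative of $W_k$ is bounded in total variation by a power of $\log n$. Truncating the Fourier series of $W_k$ at degree $B$ thus costs $O(n^{-3})$. Up to this error, one step raises the degree of a trigonometric polynomial by at most $B$.

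At step (ii) of an erased block, the operator is
\[
\mathcal L\mapsto N^\circ\otimes\big(\alpha A_+\mathcal L+(1-\alpha)A_-\mathcal L\big),
\]
where $A_\pm$ averages over binomial shifts. It multiplies the Fourier coefficient at frequency $q$ by a number of modulus $|\cos(\pi hq)|^m$. Suppose that $\mathcal L$ has norm at most $2$ and degree at most $\frac1{2h}+4B^2$. Then deleting the frequencies above $\frac1{2h}$ from $A_\pm\mathcal L$ costs at most
\[
CB^2(4\pi hB^2)^m\leq Ch^{(m-1)/2}=O(n^{-3}).
\]
Fewer than $4B$ steps separate two such deletions, and there are at most $3n$ steps in all. By backward induction, the law of the whole data set, as a function of $\theta_1$, is within $O(n^{-2})$ of a trigonometric polynomial of degree at most $\frac1{2h}+4B^2$.

After multiplication by $\varpi$, it is within $o(1)$ of a trigonometric polynomial of degree less than $1/h$. Such a polynomial has the same average over $h\Z$ and over $h(\Z+\frac12)$ modulo one. The normalizing constants $h\sum\varpi$ of the two priors tend to one. So the laws of the data under the two hypotheses are at total variation distance $o(1)$.

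\textbf{Conclusion.} Let $\mu_0$ be the uniform measure on the periodic orbit $y=0$. On that orbit, $f\cdot\nabla\tau_\pm=\pm2\pi ch^\beta\cos(2\pi\varphi/h)$, so $\int|f_+-f_-|\dl\mu_0\geq ch^\beta$. Under the priors, a fixed fraction of all revolutions in $I$ stay within $1/n$ of this orbit. As $\hat f$ is Lipschitz,
\[
\Err(\hat f)\geq c\int|\hat f-f_\pm|\dl\mu_0-C/n.
\]
By Le Cam's two-point argument, one of the two Bayes risks is at least $ch^\beta-C/n$, which exceeds $n^{-a}$ for large $n$. \qed

\section{The Lorenz System}\label{sec:lorenz}
\subsection{Model}
Consider the equations
\[
\dot u_1=10(u_2-u_1),\qquad\dot u_2=28u_1-u_2-u_1u_3,\qquad\dot u_3=u_1u_2-\tfrac83u_3.
\]
Rescale space so that the attractor $\Lambda$ lies in the unit cube, and cut off the field away from it. For any given $\beta\geq3$, the resulting $f$ satisfies $2f\in\F$ if $L$ is large. We use the following published facts.
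\begin{enumerate}
\item $\Lambda$ is a singular-hyperbolic geometric Lorenz attractor with a unique physical measure $\mu$ \cite{Tuc02,MPP04}. It contains one equilibrium. The eigenvalues on $E^{cu}$ there are $\lambda_-=-8/3$ and $\lambda_+=(\sqrt{1201}-11)/2>11$.
\item The measure $\mu$ is the suspension of an invariant measure $\mu_\Sigma$ of the return map to a cross-section. The stable foliation of the section is $C^1$, and the marginal of $\mu_\Sigma$ in the leaf coordinate $\xi$ has a bounded density. The return time satisfies $R\leq C+\lambda_+^{-1}\log(1/|\xi|)$ \cite{APPV09,AMV15}.
\item For Lipschitz $\psi$, the covariance of $\psi$ and $\psi\circ U_t$ under $\mu$ is at most $Ce^{-ct}\|\psi\|_{\mathrm{Lip}}^2$ in absolute value \cite{AM16}.
\end{enumerate}
Draw $x$ from $\mu$, independently of the times and the noise. Let $\ds$ exceed the upper box dimension of $\Lambda$, or let $\ds=3$. Constants may now depend on $\ds$ and on $d'$ below.

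\subsection{Result}
\begin{corollary}\label{cor:lorenz}\mbox{}
\begin{enumerate}
\item If $n\geq C$ and $\Delta\leq c/\log n$, then the estimator of section~\ref{ssec:esti} satisfies
\[
\E\,\Err(\hat f)\leq Cn^{-\frac{\beta}{2(\beta+1)+\ds}}\log^2n.
\]
If also $\Delta\geq n^{-2/(2(\beta+1)+\ds)}$, then the same bound holds for $\E\int|\hat f-f|\dl\mu$.
\item Assume Gaussian noise, and let $d'>0$ be smaller than the Hausdorff dimension of $\mu$. Then, for large $n$,
\[
\inf_{\hat f}\sup_{\tau\in\mathcal T}\E_\tau\int|\hat f-f_\tau|\dl\mu\geq cn^{-\frac{\beta}{2(\beta+1)+d'}}.
\]
\end{enumerate}
\end{corollary}
\begin{remark}
The two exponents involve two notions of dimension, which need not coincide. Numerical estimates for the dimension of the Lorenz attractor are close to $2.06$ \cite{Vis04}.
\end{remark}

\subsection{Proof}
By \eqref{eq:pass} in the appendix, the speed during a return of duration $R$ is at least $ce^{\lambda_-R}$. As $2|\lambda_-|<\lambda_+$, fact~(ii) gives
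\[
\E J=\int|f|^{-2}\dl\mu\leq C\int Re^{2|\lambda_-|R}\dl\mu_\Sigma<\infty.
\]
The first bound follows from Theorem~\ref{thm:upper}, applied conditionally on $x$. The second follows from Lemma~\ref{lmm:transfer} and fact~(iii), because the condition on $\Delta$ says that $T^{-1/(2\beta+\ds)}\leq h$.

For (ii), the definition of $d'$ gives a constant $H$ and a set of positive $\mu$-measure on which $|f(z)|\geq1/H$ and $\mu(\ball(z,r))\leq Hr^{d'}$ for all $r$. The law of $u(t_1)$ is $\mu$. Apply Lemma~\ref{lmm:assouad} with $h=n^{-1/(2(\beta+1)+d')}$. \qed

\section{Extensions}\label{sec:ext}
The upper bound carries over to equidistant times $t_i=i\Delta$, with $\Delta^\beta$ added to \eqref{eq:rate}. Split the indices by their residue modulo four, replace $h$ by $\max(h,C\Delta)$, and use local polynomial estimators of degree $\beta$ for $u$ and $\dot u$ in Step~3. Their biases are $O(h^\beta)$. Their weights vanish for $|t-t_i|>h$ and are bounded by $C\Delta/h$ and $C\Delta/h^2$, respectively \cite[chapter~1]{Tsy09}. These are the properties used in Lemma~\ref{lmm:dev}, and the rest of the proof is unchanged. The additional term is negligible when $\Delta\leq n^{-1/(2(\beta+1)+\ds)}$.

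Several questions remain. The bias correction needs three derivatives, and we do not know the rate for $\beta<3$. Our loss is an $L^1$-norm, whereas \eqref{eq:old} holds in sup-norm. For the Lorenz system, the exact exponent is only enclosed between the two values in Corollary~\ref{cor:lorenz}. Attractors with homoclinic tangencies are not covered. Finally, the estimator searches an exponentially large net. It shows what the data allow, and it would be useful to attain the same rate with a practical algorithm.

\appendix
\section{Approximate Solutions}\label{app:rigid}
We prove Proposition~\ref{prp:rigid}. We use the following \emph{absorption} principle several times. Suppose that $y\geq0$ is bounded, $\inf W>0$, and a kernel $\mathsf k\geq0$ satisfies
\[
y(t)\leq W(t)+\int\mathsf k(t,s)y(s)\dl s,\qquad\int\mathsf k(t,s)W(s)\dl s\leq\tfrac12W(t).
\]
Then $y\leq2W$, as one sees by considering $\sup y/W$.

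We first choose a small radius $r$, then $\delta$, and then $\rho_0\leq\delta^2$. Steps~1 and~2 are trivial if $\mathcal E=\emptyset$.

\textbf{Step 1: passages near an equilibrium.} Place the equilibrium at the origin and let $A=Df(0)$. By area expansion, the second eigenvalue on $E^{cu}$ satisfies $\lambda_+\geq2/K$. The spectral projections $P_s=\Pi_0$, $P_-$ and $P_+$ are bounded by $C$, and so is $A^{-1}$.

Set $k(t)=e^{\lambda_-t}$ for $t\geq0$, and $k(t)=e^{\lambda_+t}$ for $t\leq0$. Then $k\leq1$ and $k(t)k(s)\leq k(t+s)$. By domination, $\|e^{At}P_s\|\leq Ck(t)$ for $t\geq0$. If $\dot y=Ay+\xi$ on $[a,b]$, then
\begin{equation}\label{eq:green}
y(t)=e^{A(t-a)}(P_s+P_-)y(a)+e^{A(t-b)}P_+y(b)+O\Big(\int_a^bk(t-s)|\xi(s)|\dl s\Big).
\end{equation}
Set $W_1(t)=k(t-a)+k(t-b)$ and $W_{1/2}(t)=\sqrt{k(t-a)}+\sqrt{k(t-b)}$. We have
\[
k(t-s)W_1(s)\leq W_1(t),\qquad\int_a^bk(t-s)W_{1/2}(s)\dl s\leq CW_{1/2}(t).
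\]

Suppose that $|u|\leq r$ on $[a,b]$. Apply \eqref{eq:green} to $y=u$, where $|\xi|\leq L|u|^2\leq Lr|u|$. Absorption gives
\begin{equation}\label{eq:rough}
|u|\leq CrW_{1/2},\qquad\text{and hence}\qquad\int_a^b|u|\leq Cr.
\end{equation}
A second absorption, with kernel $Ck(t-s)|u(s)|$, gives $|u|\leq CrW_1$. The remainder in \eqref{eq:green} is then at most $Cr^2W_1$.

Suppose in addition that $|u(a)|=|u(b)|=r$. We claim that
\begin{equation}\label{eq:pass}
|\dot u|\geq crW_1\qquad\text{on }[a,b].
\end{equation}
As $|\dot u|\geq c|u|$ in the ball, this follows from \eqref{eq:speed} if $b-a\leq C$. So let $b-a$ be large. We have $\Pi_uf(u)=0$, so the continuity of $\Pi$ gives $|P_sAu|\leq Cr^{1/K}|u|$. Hence $|P_su|\leq|u|/4$. By \eqref{eq:green}, $|P_+u(a)|\leq r/4$ and $|P_-u(b)|\leq r/4$. Therefore $|P_-u(a)|\geq r/2$ and $|P_+u(b)|\geq r/2$. Using \eqref{eq:green} once more,
\[
|P_-u|+|P_+u|\geq(r/2-Cr^2)W_1,
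\]
which proves \eqref{eq:pass}.

\textbf{Step 2: closeness relative to the speed.} Suppose that $u$ stays within $r$ of an equilibrium during a subinterval of $[0,T]$ of length $\ell$. By \eqref{eq:rough}, the midpoint of that interval lies in $Z$, provided the constant in $\ell$ is large. The balls of radius $r$ around the equilibria are disjoint, and outside them $|f|\geq r/K$ on $\Lambda$. This proves part~(i). It also shows that a passage $[a,b]$ through such a ball that contains a time $t\in G_1$ lies in $[t-\ell,t+\ell]$.

On such a passage, apply \eqref{eq:green} to $e=v-u$, where $|\xi|\leq L(|u|+|e|)|e|+\rho$. Absorption gives $|e|\leq C(\delta W_{1/2}+\rho)$. Thus $\int_a^b(|u|+|e|)\leq C(r+\delta+\rho\ell)$ is small, and a second absorption gives $|e|\leq C(\delta W_1+\rho)$.

From now on $r$ is fixed. On $G_1$ we have $\rho\leq\sqrt\rho\,|\dot u|\leq\delta|\dot u|$. With \eqref{eq:pass}, we obtain
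\begin{equation}\label{eq:rescaled}
|v-u|\leq C\delta|\dot u|\qquad\text{on }G_1.
\end{equation}

\textbf{Step 3: the phase.} For $t\in G_1$, consider $\Psi(s)=(v(t)-u(s))\cdot\dot u(s)$ for $|s-t|\leq c$. By \eqref{eq:speed} and \eqref{eq:rescaled},
\[
|\Psi(t)|\leq C\delta|\dot u(t)|^2,\qquad\Psi'(s)\leq-\tfrac12|\dot u(t)|^2.
\]
So $\Psi$ has a unique zero $s=t+\theta(t)$ there. It satisfies $|\theta|\leq C\delta\leq1/(10L)$ and is locally Lipschitz in $t$. The vector $\nu=v(t)-u(s)$ is orthogonal to $\dot u(s)$, and $|\nu|\leq C\delta|\dot u(s)|$. Almost everywhere,
\[
\dot\nu=Df(u(s))\nu-\dot\theta\,\dot u(s)+O(|\nu|^2+\rho).
\]
Differentiating $\nu\cdot\dot u(s)=0$ and using $|\ddot u|\leq L|\dot u|$ gives
\begin{equation}\label{eq:drift}
|\dot\theta|\leq C(|\nu|+\rho)/|\dot u|\leq C\delta.
\end{equation}
We may therefore use $s$ as the time variable, and find
\begin{equation}\label{eq:normal}
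\frac{\mathrm d\nu}{\mathrm ds}\in Df(u(s))\nu+\xi+\R\,\dot u(s),\qquad|\xi|\leq C(\delta|\nu|+\rho).
\end{equation}

\textbf{Step 4: the transversal error.} For $s\leq s'$, let $m(s,s')$ be the minimal expansion of $DU_{s'-s}$ on the quotient $E^{cu}_{u(s)}/\R\dot u(s)$. It is at least the minimal expansion on $E^{cu}_{u(s)}$. By area expansion,
\begin{equation}\label{eq:quotient}
m(s,s')\geq K^{-1}e^{(s'-s)/K}\,|\dot u(s)|/|\dot u(s')|.
\end{equation}
Set $\kappa(s,s')=1/m(s,s')$ for $s'>s$, and $\kappa(s,s')=\|DU_{s-s'}|E^s_{u(s')}\|$ for $s'\leq s$. If the space in question is trivial, set $\kappa=0$.

Solve \eqref{eq:normal} on an interval $[s_0,s_1]$, forward in $E^s$ and backward in the quotient. As $|\nu|=\dist(\nu,\R\dot u)$, we get
\begin{equation}\label{eq:duhamel}
|\nu(s)|\leq C\sum_{i=0,1}\kappa(s,s_i)|\nu(s_i)|+C\int_{s_0}^{s_1}\kappa(s,s')|\xi(s')|\dl s'.
\end{equation}
Let $\gamma=1/(2K)$. We claim that there is a weight $\omega$ with
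\begin{equation}\label{eq:weight}
c|\dot u|\leq\omega\leq1,\qquad\omega(s)\kappa(s,s')\leq Ce^{-\gamma|s-s'|}\omega(s').
\end{equation}
If $\mathcal E=\emptyset$, take $\omega=1$. Otherwise the quotient is a line, so $m$ is multiplicative. Take
\[
\omega(s)=\inf_{s'\geq s}e^{-\gamma(s'-s)}m(s,s').
\]
The bounds on $\omega$ follow from \eqref{eq:quotient}, and the case $s'>s$ of \eqref{eq:weight} follows from multiplicativity. For $s'\leq s$, let $m_0=\min_{s''\in[s',s]}m(s',s'')$. Splitting the infimum at $s$ gives $\omega(s')\geq e^{-\gamma(s-s')}m_0\,\omega(s)$. Domination up to the minimizing time $s''$, and contraction after it, give $\kappa(s,s')\leq K^2e^{-(s-s')/K}m_0$. This proves \eqref{eq:weight}.

By \eqref{eq:duhamel} and \eqref{eq:weight}, the function $y=\omega|\nu|$ satisfies
\[
y(s)\leq C\big(e^{-\gamma(s-s_0)/2}+e^{-\gamma(s_1-s)/2}+\rho\big)+C\delta\int_{s_0}^{s_1}e^{-\gamma|s-s'|}y(s')\dl s'.
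\]
Absorption removes the integral. For $t\in G_2$, let $[s_0,s_1]$ be the image of $[t-\ell,t+\ell]\subseteq G_1$. If the constant in $\ell$ is large, then $y\leq C\rho$ at $s=t+\theta(t)$. Hence $|\nu|\leq C\rho/|\dot u|$, and \eqref{eq:drift} gives $|\dot\theta|\leq C\rho/|\dot u|^2$. \qed

\section{Two Inequalities}\label{app:ineq}
\begin{lemma}[Shifts]\label{lmm:shift}
Let $r\in C^3(\R,\R^d)$ with $|r'''|\leq A$. There is a constant $C$, depending only on $d$, such that for every interval $I$ with $|I|\geq C$ and every measurable $\theta$ with $|\theta|\leq1$,
\[
\int_I|r(t+\theta(t))-r(t)|\dl t\leq\frac14\int_I|r|+CA\int_I|\theta|^3.
\]
\end{lemma}
\begin{proof}
Fix $H\geq1$ and assume $|I|\geq2H$. For $t\in I$ with $\theta(t)\neq0$, choose an interval $B\subseteq I$ of length $H|\theta(t)|$ with endpoint $t$. Let $q$ be the quadratic Taylor polynomial of $r$ at $t$. By scaling and compactness in the space of quadratic polynomials,
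\[
|q(t+\theta(t))-q(t)|\leq\frac CH\sup_B|q|\leq\frac CH\Big(\frac1{|B|}\int_B|q|^{1/2}\Big)^2.
\]
Let $\mathcal M$ be the Hardy--Littlewood maximal function of $|r|^{1/2}\mathbf 1_I$. Replacing $q$ by $r$ on both sides gives
\[
|r(t+\theta(t))-r(t)|\leq CH^{-1}\mathcal M(t)^2+CH^2A|\theta(t)|^3.
\]
The maximal inequality in $L^2$ gives $\int\mathcal M^2\leq C\int_I|r|$. Choose $H$ large.
\end{proof}

\begin{lemma}[From the trajectory to the attractor]\label{lmm:transfer}
Assume \textsc{Dimension}. Let $x$ be drawn from an invariant probability measure $\mu$ on $\Lambda$ that satisfies fact~(iii) of section~\ref{sec:lorenz}. Let $\mu_I$ be the normalized occupation measure of $u$ on $I$. Then
\[
\E\sup_{g\in\F}\Big(\int|g-f|\dl\mu-3\int|g-f|\dl\mu_I\Big)\leq CT^{-\frac\beta{2\beta+\ds}}\log T.
\]
\end{lemma}
\begin{proof}
Set $r=T^{-1/(2\beta+\ds)}$. Take a partition of unity on $\Lambda$ with at most $Cr^{-\ds}$ functions $\psi$, each $C/r$-Lipschitz and supported in a cube $B$ of side $Cr$. On $B$, the function $g-f$ is within $Cr^\beta$ of a bounded polynomial of degree less than $\beta$. Let $m=\int\psi\dl\mu$. The functions with $m\leq1/T$ contribute at most $Cr^{-\ds}/T=Cr^{2\beta}$ in total.

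For each of the others, define a norm on the polynomials by
\[
\mathsf N(q)=m^{-1}\int|q|\psi\dl\mu+r^\beta\sup_B|q|.
\]
Define $\mathsf N_I$ in the same way, with the same $m$ but with $\mu_I$ in the integral. If $\mathsf N(q)=1$, then $|q|\psi/m$ has mean at most one, supremum at most $1/(mr^\beta)$, and Lipschitz norm at most $T^C$. Bound its covariances by the second moment for lags up to $C\log T$, and by fact~(iii) for larger lags. This shows that $\mathsf N_I(q)$ has mean one and variance at most $C\log T/(Tmr^\beta)$.

Apply Chebyshev's inequality on a $\frac14$-net of the unit sphere of $\mathsf N$, whose size is bounded by a constant. Outside an event of probability $C\log T/(Tmr^\beta)$, we have $|\mathsf N_I-1|\leq\frac14$ on the net. This implies $\mathsf N_I\leq\frac53\mathsf N$, and then $\mathsf N_I\geq\frac13\mathsf N$. In that case, for all $g\in\F$,
\[
\int|g-f|\psi\dl\mu\leq3\int|g-f|\psi\dl\mu_I+Cr^\beta\Big(m+\int\psi\dl\mu_I\Big).
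\]
On the exceptional event, the left-hand side is at most $Cm$. Summing over $\psi$ and taking expectations gives the bound $Cr^\beta+Cr^{-\ds-\beta}\log T/T\leq Cr^\beta\log T$.
\end{proof}

\end{document}
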